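\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{An adaptive scheme for affine invariant sampling\\ of log-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affine invariant ensemble samplers are meant to converge at a speed that does not
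depend on the conditioning of the target. We prove this for finite ensembles and
log-concave targets on $\R^d$. With $N\ge d+2$ particles, the ensemble Langevin
diffusion has a spectral gap at least $N^{-c}$, where $c$ is an absolute constant.
Its explicit Euler scheme, with a step capped by a function of the current state,
reaches accuracy $\eps$ at a cost polynomial in $N$, $1/\eps$ and the logarithm of
the initial density ratio. No Lipschitz, smoothness or strong convexity constant
enters the bound, and the scheme uses neither a Metropolis filter nor a regularized
covariance. We also obtain a spectral gap $N^{-c}$ for the stretch move of Goodman
and Weare.
\end{abstract}

\section{Introduction}

Let $\pi$ be a probability measure on $\R^d$ with density proportional to $e^{-f}$,
where $f$ is convex. An \emph{ensemble} is a $d\times N$ matrix $x$, whose columns
$x^1,\dots,x^N$ are called particles. Let $Y(x)$ be the matrix of the particles
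centered at their mean, $S(x)=Y(x)Y(x)^\top$ and $U(x)=\sum_if(x^i)$. This paper is
about the equation
\begin{equation}\label{sde}
 dx_t=-S(x_t)\nabla U(x_t)\,dt+(d+1)Y(x_t)\,dt+\sqrt2\,Y(x_t)\,dB_t,
\end{equation}
where $B$ is an $N\times N$ matrix of independent Brownian motions. Up to a factor
$N$ in the time scale, it is the affine invariant Langevin dynamics (ALDI) of
Garbuno-Inigo, N\"usken and Reich \cite{GNR}, a corrected form of the ensemble Kalman
sampler \cite{GHLS}. It preserves $\mu=\pi^{\otimes N}$.

Like the ensemble samplers of Goodman and Weare \cite{GW}, this dynamics commutes
with affine changes of variables. One therefore hopes that its speed is independent
of the conditioning of $f$. Invariance alone does not give this. A log-concave target
with identity covariance may still have sharp corners and arbitrarily steep walls,
and a finite ensemble may become almost flat, which almost stops its motion in one
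direction.

Rates independent of the conditioning have been proved in the mean field limit for
Gaussian targets (see \cite{GHLS} and Carrillo and Vaes \cite{CV}). For finite
$N\ge d+2$, ergodicity without a rate is proved in \cite{GNR} when $f$ grows
quadratically. Tan and Chen \cite{TC} recently obtained geometric ergodicity for
$N\ge d+3$ under growth conditions on $f$, with a Lyapunov function involving the
inverse covariance, and they also study discrete time variants. To our knowledge, two
questions have remained open. Does a finite ensemble converge at a rate that is
uniform over log-concave targets and polynomial in the dimension? If so, can an
explicit scheme keep this property?

The second question does not reduce to the first. The drift of \eqref{sde} is cubic
even for a Gaussian target. Moreover, the bounds for unadjusted Langevin schemes,
including those for nonsmooth convex potentials \cite{BEL,Lehec}, are polynomial in a
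Lipschitz constant of $f$ or of $\nabla f$.

We answer both questions positively. The scheme rests on an idea of Lemaire
\cite{Lemaire}: replace the step $\gamma$ by $\gamma\wedge\chi(X_n)$, where $\chi$ is
small enough for a Lyapunov inequality of the diffusion to hold for the Euler scheme
as well. We take
\[
 \chi=\sqrt\gamma/g,\qquad g=|Y^\top\nabla U|,
\]
and our Lyapunov function is the logarithmic volume $V=\log\det S$ of the ensemble.
Near the level set $\{U\le\ell\}$ we obtain the \emph{stability inequality}
\begin{equation}\label{stab-intro}
 \frac{\E[V(X_{n+1})\mid X_0,\dots,X_n]-V(X_n)}{\tg_{n+1}}
 \le-\frac{g(X_n)}{4N}+2N\ell+9N^2,
\end{equation}
where $\tg_{n+1}$ is the capped step. Its constants do not depend on $f$. A large
drift must shrink the ensemble, and we show that the ensemble cannot shrink quickly.
This bounds the total displacement caused by the drift, however steep $f$ is. That
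bound controls both the number of capped steps and the discretization error.

For a strongly convex and smooth $f$ with condition number $\kappa$, started near its
minimizer, the resulting cost is polynomial in $d$, $1/\eps$ and $\log\kappa$. Such a
dependence on $\kappa$ is known for hit-and-run combined with a rounding procedure
(Lov\'asz and Vempala \cite{LV}), with much better exponents. What is new is that the
ensemble dynamics achieves it by itself, through an unadjusted Euler scheme. Our
exponents are large and we have not optimized them.

Section~2 fixes the notation and defines the scheme. Section~3 contains
\eqref{stab-intro} and some tools. In Section~4 we prove an isoperimetric inequality
for ensembles and deduce the spectral gap of \eqref{sde} (Theorem~\ref{thm-gap}).
Section~5 treats the scheme (Theorem~\ref{thm-scheme}). In Section~6 the isoperimetric
inequality is applied to the stretch move, on which the package \texttt{emcee}
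\cite{emcee} is based (Theorem~\ref{thm-stretch}).

\section{Framework and algorithm}

\begin{assumption}
The function $f:\R^d\to\R$ is convex, $\nabla f$ is locally Lipschitz, and $e^{-f}$
is integrable. The number of particles satisfies $N\ge d+2$.
\end{assumption}

The regularity of $\nabla f$ serves only to define \eqref{sde} in the classical
sense. Since $f$ is coercive, we may suppose that $\min f=0$. We write $\Sigma$ for
the covariance matrix of $\pi$ and $p=dN$.

The symbols $|\cdot|$ and $\ps{\cdot,\cdot}$ stand for the Frobenius norm and scalar
product. With $\one=(1,\dots,1)^\top$ and $\Pi=I-\one\one^\top/N$, we have
$Y(x)=x\Pi$. The state space is the open set $\D=\{x:\det S(x)>0\}$, which has full
measure. On $\D$ we define
\[
 |v|_x=|S(x)^{-1/2}v|,\qquad |\nabla h|_*=|S^{1/2}\nabla h|,\qquad
 G=Y^\top\nabla U,\qquad g=|G|,\qquad V=\log\det S.
\]
The matrix $\Pi_x=Y^\top S^{-1}Y$ is an orthogonal projector of rank $d$. It satisfies
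$\Pi_xG=G$ and $|Yw|_x=|\Pi_xw|$. Every $v\in\R^{d\times N}$ can be written
\begin{equation}\label{lift}
 v=Yw=xw,\qquad\text{where}\quad w=Y^\top S^{-1}v,\quad |w|=|v|_x,\quad \one^\top w=0.
\end{equation}

Fix a horizon $T$ and a maximal step $\gamma$. Let $(W_n)$ be independent $N\times N$
matrices with independent standard Gaussian entries. Starting from $t_0=0$ and
$X_0\in\D$, the scheme is
\begin{equation}\label{scheme}
\begin{aligned}
 \tg_{n+1}&=\gamma\wedge\frac{\sqrt\gamma}{g(X_n)}\wedge(T-t_n),\qquad
 t_{n+1}=t_n+\tg_{n+1},\\
 X_{n+1}&=X_n+Y(X_n)\Bigl(-\tg_{n+1}G(X_n)+\tg_{n+1}(d+1)I
 +\sqrt{2\tg_{n+1}}\,W_{n+1}\Bigr).
\end{aligned}
\end{equation}
Its output is $X_{n_T}$, where $n_T=\inf\{n:t_n=T\}$. A step is \emph{capped} if
$\tg_{n+1}g(X_n)=\sqrt\gamma$. Each step costs $N$ evaluations of $\nabla f$. Before
$n_T$ the transitions have densities, so the scheme stays in $\D$ almost surely. Step
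rules of a similar form are used in computations with ensemble Kalman methods
\cite{KS,GHLS}.

\begin{assumption}
The ensemble $X_0$ is independent of the noise, and its law is at most $e^H\mu$ for
some $H\ge1$.
\end{assumption}

\begin{rem}\label{rem-kappa}
If $\alpha I\le D^2f\le\beta I$, draw the particles independently from the Gaussian
law with covariance $I/\beta$ centered at the minimizer of $f$. Then Assumption~2
holds with $H=1+\frac12dN\log(\beta/\alpha)$.
\end{rem}

An invertible affine change of variables in $\R^d$, applied to $f$ and to all the
particles, leaves $G$, $|v|_x$ and $|\nabla h|_*$ unchanged. It commutes with
\eqref{sde} and \eqref{scheme}. In a computation at a given point $x$ we may thus
suppose that $S(x)=I$. The letters $C$ and $c$ denote positive \emph{absolute}
constants, whose values may differ between occurrences.

\section{Preliminary results}

An explicit step may land where $U$ is enormous. So instead of bounding $U$ along the
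scheme, we work with the distance to a level set,
\[
 \dist_\ell(x)=\min\{|x'-x|_x:\ U(x')\le\ell\},\qquad x\in\D,\ \ell\ge0.
\]

\begin{lem}\label{lem-norm}
If $x\in\D$ and $a=|y-x|_x<1$, then $y\in\D$ and
\[
 (1-a)^2S(x)\le S(y)\le(1+a)^2S(x),\qquad
 \dist_\ell(y)\le\frac{\dist_\ell(x)+a}{1-a}.
\]
\end{lem}

\begin{proof}
Suppose $S(x)=I$. For a unit vector $u$ we have $|u^\top Y(x)|=1$ and
$|u^\top(y-x)\Pi|\le a$. This gives the first claim, and the second follows by the
triangle inequality.
\end{proof}

The next proposition plays the role of a dissipativity assumption. It is a form of
the interior ball inequality for monotone operators (see C\'epa \cite{Cepa}), in which
the ball is supplied by the ensemble itself.

\begin{prop}\label{prop-diss}
If $\dist_\ell(x)\le1/(4N)$, then $\Tr G(x)\ge g(x)/(4N)-N\ell$.
\end{prop}

\begin{proof}
Let $\bar x$ be the mean particle. Then $G_{ji}=\ps{x^j-\bar x,\nabla f(x^i)}$. The
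$i$th column of $G$ has sum zero and norm $g_i=|S^{1/2}\nabla f(x^i)|$. Choose $z$
with $U(z)\le\ell$ and $|z-x|_x\le1/(4N)$. Convexity gives
$\ps{z^j-x^i,\nabla f(x^i)}\le f(z^j)-f(x^i)\le\ell$, so that
\[
 G_{ji}-G_{ii}=\ps{x^j-x^i,\nabla f(x^i)}\le\ell+\frac{g_i}{4N}.
\]
Therefore
\[
 g_i\le\sum_j|G_{ji}|=2\sum_j(G_{ji})_+\le2N\max_jG_{ji}\le2N(G_{ii}+\ell)+\frac{g_i}2 .
\]
Thus $g_i\le4N(G_{ii}+\ell)$. We sum over $i$ and use $g\le\sum_ig_i$.
\end{proof}

We can now prove a pathwise form of \eqref{stab-intro}. As in \cite{Lemaire}, the cap
lets the dissipation absorb the square of the drift.

\begin{prop}\label{prop-stab}
If $\sqrt\gamma\le1/(12N)$ and $\dist_\ell(X_n)\le1/(4N)$, then
\begin{equation}\label{stab}
 V(X_{n+1})-V(X_n)\le\tg_{n+1}\Bigl(-\frac{g(X_n)}{4N}+2N\ell+9N^2\Bigr)+\Delta_{n+1},
\end{equation}
where
$\Delta_{n+1}=2\sqrt{2\tg_{n+1}}\ps{\Pi_{X_n},W_{n+1}}+6\tg_{n+1}(|W_{n+1}|^2-N^2)$.
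\end{prop}

\begin{proof}
We drop the indices and write $X_{n+1}=x+Yw$. By concavity of $\log\det$,
\[
 V(x+Yw)-V(x)\le\Tr\bigl(S(x)^{-1}S(x+Yw)\bigr)-d\le2\ps{\Pi_x,w}+|\Pi_xw|^2 .
\]
The right side is at most
\[
 -2\tg\Tr G+2\tg d(d+1)+2\sqrt{2\tg}\ps{\Pi_x,W}+3\tg^2g^2+3\tg^2d(d+1)^2+6\tg|W|^2.
\]
The cap gives $3\tg^2g^2\le3\sqrt\gamma\,\tg g\le\tg g/(4N)$. We also have
$2d(d+1)+3\gamma d(d+1)^2\le3N^2$. Proposition~\ref{prop-diss} now yields \eqref{stab}.
\end{proof}

We end with two elementary tools.

\begin{lem}\label{lem-mart}
Let $v,T\ge1$ and $\eps\in(0,1)$, and let $M$ be a continuous local martingale with
$d\ps M_t\le v\,dt$. Put $\Lambda=Cv\log(2vT/\eps)$. With probability at least
$1-\eps$,
\[
 |M_t-M_s|\le1+\Lambda(t-s)\qquad\text{for all }0\le s\le t\le T.
\]
\end{lem}

\begin{proof}
Cut time into intervals of length $1/\Lambda$. By the exponential martingale
inequality, the oscillation of $M$ on one of them exceeds $1/2$ with probability at
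most $2e^{-\Lambda/(32v)}$. For $C$ large,
$2(\Lambda T+1)e^{-\Lambda/(32v)}\le\eps$. Finally, $[s,t]$ is covered by at most
$2+\Lambda(t-s)$ of the intervals.
\end{proof}

For a probability measure $\nu$, put $\osc_\nu(h)=\iint|h(x)-h(y)|\,\nu(dx)\nu(dy)$.
Then
\begin{equation}\label{coarea}
 \osc_\nu(1_F)=2\Var_\nu(1_F),\qquad \osc_\nu(h)=\int_\R\osc_\nu(1_{\{h>s\}})\,ds.
\end{equation}
In the next lemma, $\|\nabla h\|$ means either $|\nabla h|$ or $|\nabla h|_*$.

\begin{lem}\label{lem-round}
Let $\nu$ be an absolutely continuous probability measure on an open set. Suppose that
$\osc_\nu(h)\le K\int\|\nabla h\|\,d\nu$ for all bounded locally Lipschitz $h$. If $q$
is locally Lipschitz with $\|\nabla q\|\le L$, then for every Borel set $F$,
\[
 \osc_\nu(1_F)\le(2+2KL)\,\nu\bigl(|q-1_F|\ge1/4\bigr).
\]
\end{lem}

\begin{proof}
Let $h=0\vee(2q-\frac12)\wedge1$. Where $|q-1_F|<1/4$, we have $h=1_F$ and
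$\nabla h=0$. Elsewhere $|h-1_F|\le1$ and $\|\nabla h\|\le2L$. Now use
$\osc_\nu(1_F)\le2\int|h-1_F|\,d\nu+\osc_\nu(h)$.
\end{proof}

\section{Convergence of the ensemble diffusion}

\begin{thm}\label{thm-gap}
Under Assumption~1, every bounded locally Lipschitz function $h$ on $\D$ satisfies
\begin{equation}\label{cheeger}
 \osc_\mu(h)\le CN^{15}\int|\nabla h|_*\,d\mu
\end{equation}
and
\begin{equation}\label{poincare}
 \Var_\mu(h)\le CN^{30}\int|\nabla h|_*^2\,d\mu.
\end{equation}
The diffusion \eqref{sde} is reversible with respect to $\mu$. If the law of $x_0$ is
at most $e^H\mu$, then it stays in $\D$ for all time and
\begin{equation}\label{mixing}
 \|\mathrm{Law}(x_t)-\mu\|_{\mathrm{TV}}\le\exp\Bigl(\frac H2-\frac t{CN^{30}}\Bigr).
\end{equation}
\end{thm}

\begin{rem}
The condition $N\ge d+2$ is necessary. For $N\le d$ the set $\D$ is empty. For $N=d+1$
the orientation of the simplex formed by the particles is locally constant on $\D$,
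which contradicts \eqref{poincare}.
\end{rem}

We reduce \eqref{cheeger} to uniform measures on convex bodies. Let $(x,u)$ have
density proportional to $e^{-u}1_{\{U(x)<u\}}$. Then $x$ has law $\mu$. Given $u$, its
law $\mu_u$ is uniform on $\Omega_u=\{U<u\}$. The two lemmas below are proved after the
theorem.

\begin{lem}\label{lem-slice}
For $h\in L^2(\mu)$, we have $\Var_\mu(h)\le(p+1)\,\E\Var_{\mu_u}(h)$.
\end{lem}

\begin{lem}\label{lem-body}
Let $\nu$ be uniform on an open convex set $\Omega\subset\R^{d\times N}$ such that
$\{|x|<1\}\subset\Omega\subset\{|x|<R\}$. For every bounded locally Lipschitz $h$ on
$\D$,
\[
 \osc_\nu(h)\le CR^2N^8\int|\nabla h|_*\,d\nu.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Fix $u>0$, and let $K=\{f<u/N\}$. If $x_*$ minimizes $f$, convexity gives
\[
 K^N\subset\Omega_u\subset\{f<u\}^N\subset\bigl(x_*+N(K-x_*)\bigr)^N.
\]
By John's theorem, after an affine change of variables $K$ lies between the centered
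balls of radii $1$ and $d$. Lemma~\ref{lem-body} then applies to $\Omega_u$ with
$R=2N^{5/2}$. Its conclusion is affine invariant, so in the original variables
\[
 \osc_{\mu_u}(h)\le CN^{13}\int|\nabla h|_*\,d\mu_u\qquad\text{for every }u>0.
\]
Lemma~\ref{lem-slice} and \eqref{coarea} give
$\osc_\mu(h)\le(p+1)\E\osc_{\mu_u}(h)$, and \eqref{cheeger} follows. If $h$ has median
$0$, then $\int h^2d\mu\le\osc_\mu(h|h|)$. Applying \eqref{cheeger} to $h|h|$ and using
the Cauchy--Schwarz inequality, we get \eqref{poincare}.

The divergence of $S$ with respect to $x^i$ is $(d+1)(x^i-\bar x)$. Hence the generator
of \eqref{sde} is
\[
 \A h=e^U\operatorname{div}\bigl(e^{-U}S\nabla h\bigr).
\]
It is elliptic on $\D$, with locally Lipschitz coefficients. The solution killed on
leaving $\D$ is thus the $\mu$-symmetric diffusion associated with the closure of the
form $\int|\nabla h|_*^2d\mu$ on $C_c^\infty(\D)$.

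The function $\psi=(d+1)\log(1+|x|^2)-V$ has compact sublevel sets in $\D$. Since
$S\le|x|^2I$ and $|\nabla V|_*^2=4d$, the function $|\nabla\psi|_*$ is bounded. Take a
smooth compactly supported $\theta:\R\to[0,1]$ equal to $1$ near $0$. The cutoffs
$\theta(\psi/k)$ converge to $1$, and their energies converge to $0$. The form is
therefore recurrent, hence conservative \cite[Section~1.6]{FOT}. Finally,
\eqref{poincare} gives exponential decay in $L^2(\mu)$, and the initial density has
norm at most $e^{H/2}$. This proves \eqref{mixing}.
\end{proof}

\subsection{Passage between level sets}

The following argument is the contraction proof of Natarovskii, Rudolf and Sprungk
\cite{NRS} for the slice sampler.

\begin{proof}[Proof of Lemma~\ref{lem-slice}]
By the Brunn--Minkowski inequality, $r(u)=\operatorname{vol}(\Omega_u)^{1/p}$ is concave
on $(0,\infty)$. It is strictly increasing and unbounded. Put $r(0)=r(0+)$, and extend
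$r^{-1}$ by $0$ on $[0,r(0)]$.

Let $J\varphi=\E[\varphi(u)\mid x]$, so that $J^*h=\E[h(x)\mid u]$. In the variable $r$,
the operator $J^*J$ is the transition operator of the chain
\[
 \rho\longmapsto r\bigl(r^{-1}(\zeta\rho)+e\bigr),
\]
where $\zeta^p$ is uniform on $[0,1]$ and $e$ is an independent standard exponential
variable. By concavity this map is $\zeta$-Lipschitz, and $\E\zeta=p/(p+1)$.

Since $r(u)$ is square integrable, every centered Lipschitz function $\varphi$ of $r$
satisfies $\|(J^*J)^k\varphi\|_2=O\bigl((p/(p+1))^k\bigr)$. These functions are dense
among centered functions. By the spectral theorem, $J^*J$ has norm at most $p/(p+1)$ on
centered functions. So $\Var(J^*h)\le\frac p{p+1}\Var_\mu(h)$, which is the claim.
\end{proof}

\subsection{Uniform measures on convex bodies}

Let $\rho(x)=\min_{|u|=1}|u^\top x\Pi|$, so that $\rho|\nabla h|\le|\nabla h|_*$. We
show that from any ensemble, most segments leave the neighborhood of the flat ensembles
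at a linear rate. This is the only place where the condition $N\ge d+2$ is essential.

We use the following consequence of \cite[Theorem~1.1]{BCL}. If $\mathcal P$ is a
nonzero homogeneous polynomial of degree $k$ on $\R^p$, and $z$ is uniform on the unit
sphere, then
\begin{equation}\label{tube}
 \P\bigl(z\text{ is within distance $a$ of }\{\mathcal P=0\}\bigr)\le Ckpa,\qquad a>0.
\end{equation}
For $p\ge2$, homogeneity extends this to $z$ uniform in the unit ball, because
$\E|z|^{-1}\le2$.

\begin{lem}\label{lem-cone}
Let $x\in\D$, let $z$ be uniform in the unit ball of $\R^{d\times N}$, and let
$a=1/(CN^4)$ with $C$ large enough. With probability at least $7/8$,
\begin{equation}\label{cone}
 \rho\bigl((1-t)x+tz\bigr)\ge at\qquad\text{for all }t\in(0,1].
\end{equation}
\end{lem}

\begin{proof}
The row space of $Y(x)$ has dimension $d$ and lies in $\one^\perp$. Let the columns of
$O\in\R^{N\times d}$ be an orthonormal basis of it. As $N\ge d+2$, there is a unit
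vector $o\in\one^\perp$ orthogonal to this space. Then $xO$ is invertible and $xo=0$.
Define
\[
 A(z)=(xO)^{-1}zO,\qquad b(z)=(xO)^{-1}zo,\qquad
 \mathcal P(z)=\det\bigl[b,Ab,\dots,A^{d-1}b\bigr].
\]
This is Kalman's controllability determinant. It is homogeneous of degree $d(d+1)/2$.
It is nonzero because $z\mapsto(A,b)$ is onto.

If \eqref{cone} fails, there are $s\ge0$ and a unit vector $u$ with
$|u^\top(z+sx)\Pi|<a$. Put $z'=z-uu^\top(z+sx)\Pi$. Then $|z'-z|<a$ and
$u^\top(z'+sx)\Pi=0$. Multiplying by $O$ and by $o$, we see that the nonzero row vector
$v=u^\top xO$ satisfies
\[
 vA(z')=-sv,\qquad vb(z')=0.
\]
So $v$ annihilates every $A(z')^jb(z')$, and $\mathcal P(z')=0$. By \eqref{tube}, this
event has probability at most $CN^4a$.
\end{proof}

Integration along such segments is the usual route to Poincar\'e inequalities weighted
by a distance to the boundary (compare \cite{BS}). Here the condition holds only for
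most segments, and Lemma~\ref{lem-round} removes the others.

\begin{proof}[Proof of Lemma~\ref{lem-body}]
Let $x\sim\nu$ be independent of $z$, and put $x(t)=(1-t)x+tz$. Let $\mathcal G$ be the
event \eqref{cone}. Given $z$, for $t\le1/p$, the law of $x(t)$ is at most
$(1-t)^{-p}\nu\le4\nu$. On $\mathcal G$ the segment stays in $\D$, so
\begin{equation}\label{paths}
\begin{aligned}
 \E\bigl[1_{\mathcal G}\,|h(x(1/p))-h(x)|\bigr]
 &\le2R\int_0^{1/p}\E\bigl[|\nabla h|(x(t))\,1_{\{\rho(x(t))\ge at\}}\bigr]dt\\
 &\le\frac{8R}a\int\rho\,|\nabla h|\,d\nu.
\end{aligned}
\end{equation}

Let $F=\{h>s\}$ and $q(x)=\P(x(1/p)\in F\mid x)$. The uniform law on the unit ball and
its translate by $v$ are within $p|v|$ in total variation. Hence $q$ is
$p^2$-Lipschitz.

On a convex domain, a function with mean zero satisfies
$\|\varphi\|_1\le\frac12\operatorname{diam}(\Omega)\|\nabla\varphi\|_1$ \cite{AD}. So
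Lemma~\ref{lem-round} applies on $\Omega$ with $K=2R$ and $L=p^2$. Where
$|q-1_F|\ge1/4$, Lemma~\ref{lem-cone} shows that the event
$\mathcal G\cap\{1_F(x(1/p))\ne1_F(x)\}$ has conditional probability at least $1/8$.
Consequently
\[
 \osc_\nu(1_F)\le8(2+4Rp^2)\,\P\bigl(\mathcal G,\ 1_F(x(1/p))\ne1_F(x)\bigr).
\]
We integrate in $s$ and use \eqref{coarea}, \eqref{paths} and $p\le N^2$.
\end{proof}

\section{Convergence of the adaptive scheme}

We come to the main theorem. The target enters its hypotheses on $T$ and $\gamma$ only
through $H$.

\begin{thm}\label{thm-scheme}
There are absolute constants $C_0,c_0\ge1$ with the following property. Suppose that
Assumptions~1 and~2 hold, that $\eps\in(0,1/2]$, and that
\[
 T\ge C_0N^{30}\bigl(H+\log(1/\eps)\bigr),\qquad 0<\gamma\le(\eps/T)^{c_0}.
\]
Then the scheme \eqref{scheme} can be coupled with an ensemble $\xi$ of law
$\pi^{\otimes N}$ so that, with probability at least $1-\eps$,
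\begin{itemize}
\item $n_T\le2T/\gamma$, and at most $\gamma^{-2/3}$ steps are capped;
\item $|\Sigma^{-1/2}(X_{n_T}-\xi)|\le\eps$.
\end{itemize}
\end{thm}

\begin{rem}
The algorithm may be stopped after $2T/\gamma$ steps in any case. With $N=d+2$ and the
extreme admissible values of $T$ and $\gamma$, its cost is then bounded by a fixed
polynomial in $d$, $H$ and $1/\eps$. In the setting of Remark~\ref{rem-kappa}, this is a
polynomial in $d$, $\log(\beta/\alpha)$ and $1/\eps$.
\end{rem}

In this section a quantity is called \emph{polynomial} if it depends only on
$(N,H,T,\eps)$ and lies in $[1,(T/\eps)^c]$. In particular it does not depend on
$\gamma$ or $f$. The proof relies on three lemmas, which we state first and prove
afterwards. The first concerns the diffusion alone.

\begin{lem}\label{lem-regular}
There are polynomial $\ell$ and $\Lambda_1$ such that, with probability at least
$1-\eps$, the solution of \eqref{sde} started from $X_0$ satisfies, for all
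$0\le s\le t\le T$,
\begin{equation}\label{regular}
 \dist_\ell(x_t)\le\frac1{16N},\qquad
 N|V(x_t)-V(x_s)|+\int_s^tg(x_u)\,du\le1+\Lambda_1(t-s).
\end{equation}
\end{lem}

A path satisfying \eqref{regular} is called \emph{regular}.

A direct comparison of the scheme with the diffusion would lose a factor exponential in
$T$. We instead steer a copy of the diffusion towards the scheme, and pay for this by
Girsanov's theorem. This is the method of generalized couplings (see Kulik and
Scheutzow \cite{KuS}). Let $\lambda\ge1$, to be chosen later, and set
\[
 \delta=\frac{\eps^2}{\lambda T},\qquad \eta=4\gamma^{1/4},\qquad
 n^*=\lfloor2T/\gamma\rfloor.
\]
Note that $\delta\le\eps^2N^{-30}$. We suppose that $\eta\le\delta$.

The steps are predictable, so we can realize the noise as
$\sqrt{\tg_{n+1}}W_{n+1}=B_{t_{n+1}}-B_{t_n}$. For $t\in[t_n,t_{n+1})$, put
$\underline t=t_n$, $\hat X_t=X_n$ and
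\[
 \bar X_t=X_n+Y(X_n)\Bigl((t-t_n)\bigl((d+1)I-G(X_n)\bigr)+\sqrt2(B_t-B_{t_n})\Bigr).
\]
The process $\bar X$ extends continuously to $[0,t_{n^*}]$. Let $Z$ start from $X_0$ and
solve \eqref{sde} with the additional drift $\lambda(\bar X_t-Z_t)1_{\{t<\tau\}}$. Here
$\tau$ is the smallest of the following times:
\begin{itemize}
\item $t_{n^*}$;
\item the first time at which $R_t=|\bar X_t-Z_t|_{Z_t}^2$ reaches $\delta^2$;
\item the first $t$, in some $[t_n,t_{n+1}]$, at which $|B_t-B_{t_n}|$ reaches
$\gamma^{1/4}$.
\end{itemize}

By \eqref{lift}, the additional drift equals $\sqrt2\,Y(Z_t)w_t$ with
$|w_t|\le\lambda\delta/\sqrt2$. We set $w=0$ after a possible exit of $Z$ from $\D$. By
Girsanov's theorem, under an equivalent measure $Z$ solves \eqref{sde} with the same
initial law. In particular it does not leave $\D$. The relative entropy is at most
$\lambda^2\delta^2T/4$, so Pinsker's inequality gives
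\begin{equation}\label{girsanov}
 \bigl\|\mathrm{Law}\bigl((Z_t)_{t\le T}\bigr)-\mathrm{Law}\bigl((x_t)_{t\le T}\bigr)
 \bigr\|_{\mathrm{TV}}\le\lambda\delta\sqrt T\le\eps.
\end{equation}

In the next two lemmas, $\Lambda_2$, $\Lambda_3$ and $C_1$ do not depend on $\lambda$.

\begin{lem}\label{lem-variation}
There are a polynomial $\Lambda_2$ and an event of probability at least $1-\eps$ on
which, if $Z$ is regular,
\[
 \int_s^tg(\hat X_u)\,du\le18+\Lambda_2(t-s)\qquad\text{for all }0\le s\le t\le\tau.
\]
\end{lem}

\begin{lem}\label{lem-distance}
There are an absolute constant $C_1$ and a polynomial $\Lambda_3$ such that, with
probability at least $1-\eps$, for all $0\le s\le t\le\tau$,
\[
 \log\frac{R_t+\eta}{R_s+\eta}\le-\lambda\int_s^t\frac{R_u\,du}{R_u+\eta}
 +C_1\int_s^t\bigl(g(Z_u)+g(\hat X_u)\bigr)du+1+\Lambda_3(t-s).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-scheme}]
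Choose $\lambda=2C_1(\Lambda_1+\Lambda_2)+2\Lambda_3$. Then $1/\delta$ is polynomial.
Each smallness condition on $\gamma$ used below, as well as $\eta\le\delta$, holds when
$c_0$ is large enough.

The probability that $|B_t-B_{t_n}|$ reaches $\gamma^{1/4}$ during one of the first
$n^*$ steps is at most
\[
 2n^*N^2\exp\Bigl(-\frac1{2N^2\sqrt\gamma}\Bigr)\le\eps.
\]
We exclude this event. We also suppose that $Z$ is regular and that the conclusions of
Lemmas~\ref{lem-variation} and~\ref{lem-distance} hold. By Lemma~\ref{lem-regular} and
\eqref{girsanov}, the total probability excluded is at most $5\eps$.

Let $t\le\tau$ with $R_t>\eta$. Since $R_0=0$, there is a last time $s<t$ with
$R_s=\eta$. On $[s,t]$ we have $R/(R+\eta)\ge1/2$. By the choice of $\lambda$,
Lemma~\ref{lem-distance} gives
\[
 \log\frac{R_t+\eta}{2\eta}\le19C_1+1.
\]
Hence $R_t\le C\eta<\delta^2$ on $[0,\tau]$, and so $\tau=t_{n^*}$.

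Each capped step contributes $\sqrt\gamma$ to $\int_0^\tau g(\hat X_u)du$. By
Lemma~\ref{lem-variation}, the number of capped steps among the first $n^*$ is at most
\[
 (18+\Lambda_2T)\gamma^{-1/2}\le\gamma^{-2/3}.
\]
At most $T/\gamma$ steps have length $\gamma$. If $t_{n^*}<T$, each of the first $n^*$
steps is of one of these two kinds. This is impossible, because
$T/\gamma+\gamma^{-2/3}<n^*$. Thus $\tau=T$, the first assertion holds, and
$|X_{n_T}-Z_T|_{Z_T}\le\delta$.

By \eqref{mixing} and \eqref{girsanov}, on an extension of the probability space there
is $\xi\sim\mu$ with $\P(\xi\ne Z_T)\le2\eps$. Since
$\E\Tr(\Sigma^{-1}S(\xi))=d(N-1)$, this trace is at most $N^2/\eps$ with probability at
least $1-\eps$. Outside an event of probability $8\eps$, we get
\[
 |\Sigma^{-1/2}(X_{n_T}-\xi)|\le N\delta/\sqrt\eps\le\eps.
\]
It remains to replace $\eps$ by $\eps/8$ and to enlarge $C_0$ and $c_0$.
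\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-regular}]
By Assumption~2, it is enough to show that the \emph{stationary} diffusion is regular
with probability at least $1-\eps e^{-H}$. We use the forward and backward martingales
of Lyons and Zheng \cite{LZ}, which eliminate the drift.

For $h\in C^\infty(\D)$, let $M_t=h(x_t)-h(x_0)-\int_0^t\A h(x_u)du$. This is a local
martingale with bracket $2\int_0^t|\nabla h|_*^2(x_u)du$. Let $\check M$ be the same
functional of the reversed path $(x_{T-t})$. By reversibility it has the same law as
$M$. With $\Delta M=M_t-M_s$ and $\Delta\check M=\check M_{T-s}-\check M_{T-t}$,
\begin{equation}\label{LZ}
 h(x_t)-h(x_s)=\frac{\Delta M-\Delta\check M}2,\qquad
 \int_s^t\A h(x_u)\,du=-\frac{\Delta M+\Delta\check M}2 .
\end{equation}
For $h\in C_c^\infty(\D)$, Doob's inequality gives the classical bound
\begin{equation}\label{maximal}
 \E\sup_{t\le T}h(x_t)^2\le C\int\bigl(h^2+T|\nabla h|_*^2\bigr)d\mu.
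\end{equation}
It extends to bounded locally Lipschitz $h$ of finite energy: multiply by the cutoffs
$\theta(\psi/k)$, mollify, and apply Fatou's lemma.

Take $h=1\wedge(16N\dist_\ell)$. By Lemma~\ref{lem-norm}, it is locally Lipschitz with
$|\nabla h|_*\le32N$. Both $h$ and $\nabla h$ vanish almost everywhere on
$\{U\le\ell\}$. With the origin at a minimizer of $f$, we have $U(x/2)\le U(x)/2$. Hence
$\int e^{U/2}d\mu\le2^p$, and the right side of \eqref{maximal} is at most
\[
 CTN^2\mu(U>\ell)\le CTN^22^pe^{-\ell/2}.
\]
A polynomial $\ell$ makes this smaller than $\eps e^{-H}/2$. Outside an event of that
probability, the first part of \eqref{regular} holds.

Next take $h=V$. Since $S\nabla V=2Y$,
\[
 |\nabla V|_*^2=4d,\qquad \A V=2d(N-1)-2\Tr G.
\]
Apply Lemma~\ref{lem-mart} to $8NM$ and $8N\check M$, each with failure probability
$\eps e^{-H}/4$. The resulting $\Lambda$ is polynomial, and both quantities in
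\eqref{LZ} are at most $(1+\Lambda(t-s))/(8N)$ in absolute value. Along the path,
Proposition~\ref{prop-diss} gives $g\le4N^2(N+\ell)-2N\A V$. The second part of
\eqref{regular} follows, with $\Lambda_1=\Lambda+4N^2(N+\ell)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-variation}]
Define
\[
 M_t=\int_0^{t\wedge\tau}\bigl\langle2\sqrt2\,\Pi_{\hat X_u}+12(B_u-B_{\underline u}),\,
 dB_u\bigr\rangle.
\]
Then $d\ps M_t\le CN\,dt$. If $t_{n+1}\le\tau$, the term $\Delta_{n+1}$ of \eqref{stab}
equals $M_{t_{n+1}}-M_{t_n}$. By Lemma~\ref{lem-mart}, with probability at least
$1-\eps$ we have $N|M_t-M_s|\le1+\Lambda(t-s)$ for all $s\le t\le T$, with $\Lambda$
polynomial.

Suppose that this holds and that $Z$ is regular. For $t_n\le\tau$ we have
$|X_n-Z_{t_n}|_{Z_{t_n}}\le\delta$. Lemma~\ref{lem-norm} then gives
\[
 \dist_\ell(X_n)\le\frac1{4N},\qquad |V(X_n)-V(Z_{t_n})|\le4d\delta\le\frac1N.
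\]
We can thus sum \eqref{stab} between two grid times $t_j\le t_k\le\tau$:
\begin{align*}
 \int_{t_j}^{t_k}g(\hat X_u)\,du
 &\le4N\Bigl(V(X_j)-V(X_k)+(2N\ell+9N^2)(t_k-t_j)+M_{t_k}-M_{t_j}\Bigr)\\
 &\le16+\Lambda_2(t_k-t_j),
\end{align*}
where $\Lambda_2=4\Lambda_1+4\Lambda+4N(2N\ell+9N^2)$. A general interval $[s,t]$
contains in addition at most two incomplete steps. By the cap, each of them contributes
at most $\sqrt\gamma\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-distance}]
Put $E=\bar X-Z$ and $\hat E=\hat X-Z$. For $t<\tau$, the cap gives
\[
 |\bar X_t-\hat X_t|_{\hat X_t}\le\sqrt\gamma+\gamma N^2+\sqrt2\gamma^{1/4}\le3\gamma^{1/4}.
\]
Using Lemma~\ref{lem-norm} twice, we get $|E_t-\hat E_t|_{Z_t}\le\eta$.

We apply It\^o's formula to $R=|E|_Z^2$. At a given time, we compute its coefficients in
coordinates where $S(Z_t)=I$. Write $Y=Y(Z_t)$, $g=g(Z_t)$, $\hat g=g(\hat X_t)$ and
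$\hat S=S(\hat X_t)$. Since $|\hat E|\le\sqrt R+\eta\le2\delta$,
\begin{equation}\label{small}
 |E||\hat E|\le R+\eta,\quad |\hat E|^2\le2(R+\eta),\quad
 \|\hat S-I\|_{\mathrm{op}}\le3|\hat E|,\quad |\nabla U(\hat X)|\le2\hat g.
\end{equation}
The equations are
\begin{align*}
 dZ&=\bigl(-\nabla U(Z)+(d+1)Y+\lambda E\bigr)dt+\sqrt2\,Y\,dB,\\
 dE&=\bigl(\nabla U(Z)-\hat S\nabla U(\hat X)+(d+1)\hat E\Pi-\lambda E\bigr)dt
 +\sqrt2\,\hat E\Pi\,dB.
\end{align*}
Put $P_h=hY^\top+Yh^\top$, so that $\|P_h\|_{\mathrm{op}}\le2|h|$ and
$S(Z+h)=I+P_h+h\Pi h^\top$. Up to terms of order three in $(h,k)$,
\begin{equation}\label{taylor}
 |E+k|_{Z+h}^2=R+2\ps{E,k}-\ps{E,P_hE}+|k-P_hE|^2-|\Pi h^\top E|^2.
\end{equation}

We first treat the gradient terms in $\ps{E,dE}$. Convexity gives
$\ps{\hat E,\nabla U(Z)-\nabla U(\hat X)}\le0$. Therefore, by \eqref{small},
\begin{align*}
 \ps{E,\nabla U(Z)-\hat S\nabla U(\hat X)}
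 &\le\ps{E-\hat E,\nabla U(Z)-\nabla U(\hat X)}-\ps{E,(\hat S-I)\nabla U(\hat X)}\\
 &\le\eta(g+2\hat g)+6(R+\eta)\hat g.
\end{align*}
The other drift terms of $2\ps{E,dE}$ are at most $2N(R+\eta)-2\lambda R$. The drift of
$Z$ contributes at most $2R(g+N^2+\lambda\delta)$ through $-\ps{E,P_hE}$.

Summed over the $N^2$ noise directions, $|h|^2$ equals $2dN$ and $|k|^2$ is at most
$2N|\hat E|^2$. The quadratic terms of \eqref{taylor} thus contribute at most
$CN^2(R+\eta)$. As $\delta\le1/2$, we have shown that
\[
 dR\le\bigl(-\lambda R+C_1(R+\eta)(N^2+g+\hat g)\bigr)dt
 +2\sqrt2\,\bigl\langle\Pi\hat E^\top E-Y^\top EE^\top Y,\,dB\bigr\rangle.
\]
The coefficient of $dB$ has norm at most $4\sqrt2(R+\eta)$. The It\^o correction for
the logarithm is nonpositive, so up to time $\tau$,
\[
 d\log(R+\eta)\le\Bigl(-\frac{\lambda R}{R+\eta}+C_1(N^2+g+\hat g)\Bigr)dt+dM,
 \qquad d\ps M\le32\,dt.
\]
We conclude by applying Lemma~\ref{lem-mart} to $M$ stopped at $\tau$.
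\end{proof}

\section{The stretch move}

Inequality \eqref{cheeger} also applies to the sampler of Goodman and Weare \cite{GW}.
For $i\ne j$, the kernel $K_{ij}$ draws $\zeta$ with density $(2\zeta)^{-1/2}$ on
$[1/2,2]$ and proposes to replace $x^i$ by $y=x^j+\zeta(x^i-x^j)$. The proposal is
accepted with probability $1\wedge\zeta^{d-1}e^{f(x^i)-f(y)}$. Each $K_{ij}$ is
reversible with respect to $\mu$. We study the random scan kernel $K$, which is the
average of the $m=N(N-1)$ kernels $K_{ij}$. We know of no earlier polynomial bound on its
mixing time for general log-concave targets.

Neither this section nor the proof of \eqref{cheeger} uses the differentiability of $f$.

\begin{thm}\label{thm-stretch}
Let $f:\R^d\to\R$ be convex with $e^{-f}$ integrable, and let $N\ge d+2$. Then the lazy
kernel $(I+K)/2$ has a spectral gap at least $N^{-c}$ in $L^2(\mu)$. Under Assumption~2,
the lazy chain is within $\eps$ of $\mu$ in total variation after
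$N^c(H+\log(1/\eps))$ steps.
\end{thm}

Number the pairs $(i,j)$ by $l=1,\dots,m$, and put $L_l=(e_j-e_i)e_i^\top$, where $(e_i)$
is the canonical basis of $\R^N$. The proposal with $\zeta=1-s$ is the linear map
$x\mapsto x(I+sL_l)$, whose Jacobian is $(1-s)^d$. For $s\in\R^m$, let
\[
 P(s)=(I+s_1L_1)\cdots(I+s_mL_m).
\]
We need a smoothing property of this product, proved at the end of the section.

\begin{lem}\label{lem-smooth}
There is an absolute constant $c_1\ge5$ such that the following holds. If
$\sigma\le N^{-c_1}$ and $s$ is uniform on $[0,\sigma]^m$, then for every Borel set $F$
the function $q(x)=\P(xP(s)\in F)$ is locally Lipschitz on $\D$, with
$|\nabla q|_*\le N^c/\sigma$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-stretch}]
Let $\mu(F)\le1/2$, and put $\Phi_l=\int_FK_l(x,F^c)\,d\mu$ and $\Phi=\sum_l\Phi_l$. We
shall prove that
\begin{equation}\label{conductance}
 \mu(F)\le N^c\,\Phi.
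\end{equation}
The theorem then follows from Cheeger's inequality \cite{LS}: a lazy reversible kernel
with conductance $\phi$ has a spectral gap at least $\phi^2/8$.

We write $\mu(x)$ for the density of $\mu$. For $0\le s\le1/(2d)$, the proposal density
at $1-s$ is at least $2^{-1/2}$, and $(1-s)^d\ge1/2$. With $x'=x(I+sL_l)$, reversibility
thus gives
\begin{equation}\label{flow}
 \int_0^{1/(2d)}\!\!\int|1_F(x)-1_F(x')|\,\bigl(\mu(x)\wedge\mu(x')\bigr)\,dx\,ds\le6\Phi_l.
\end{equation}
Let $\omega(x)=\max_if(x^i)-\min_if(x^i)$. For a number $b\ge1$ to be chosen, split $F$
into $F_0=F\cap\{\omega\le b\}$ and $F_1=F\cap\{\omega>b\}$.

We first bound $\mu(F_1)$. Consider the part of $F_1$ where $f(x^i)$ is maximal and
$f(x^j)$ is minimal. For $s\in[1/(4d),1/(2d)]$, convexity gives
$\mu(x')\ge e^{b/(4d)}\mu(x)$ there. By a change of variables, the points with $x'\in F$
have measure at most $2e^{-b/(4d)}\mu(F)$. After averaging in $s$, the other points are
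controlled by \eqref{flow}. Summing over the pairs,
\begin{equation}\label{F1}
 \mu(F_1)\le24d\,\Phi+2N^2e^{-b/(4d)}\mu(F).
\end{equation}

We turn to $F_0$. Let $\sigma=N^{-c_1}/b$. Let $x\sim\mu$, let $s$ be uniform on
$[0,\sigma]^m$ and independent of $x$, and put $y=xP(s)$. Inequality \eqref{cheeger},
Lemmas~\ref{lem-round} and~\ref{lem-smooth}, and Markov's inequality give
\begin{equation}\label{F0}
 \mu(F_0)\le\osc_\mu(1_{F_0})\le N^cb\;\P\bigl(1_{F_0}(x)\ne1_{F_0}(y)\bigr).
\end{equation}

Let $x_{(0)}=x,\dots,x_{(m)}=y$ be the ensembles given by the partial products. Each map
$x\mapsto x_{(l)}$ has Jacobian at least $(1-\sigma)^{dm}\ge1/2$. The particle
$x_{(l)}^i$ is a convex combination of $x^1,\dots,x^N$, with weight at least $1-N\sigma$
on $x^i$. Hence
\begin{equation}\label{jensen}
 f(x_{(l)}^i)\le f(x^i)+N\sigma\,\omega(x).
\end{equation}

Suppose first that $\omega(x)\le2b$. Then \eqref{jensen} gives
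$\mu(x)\le e\,\mu(x_{(l)})$ for every $l$. If $1_{F_0}(x)\ne1_{F_0}(y)$, then either $x$
or $y$ lies in $F_1$, or $1_F(x_{(l-1)})\ne1_F(x_{(l)})$ for some $l$. We change
variables to $y$ or to $x_{(l-1)}$, and use \eqref{flow}. This case contributes at most
$C\mu(F_1)+C\Phi/\sigma$ to the probability in \eqref{F0}.

Suppose now that $\omega(x)>2b$. Then $x\notin F_0$, so the indicators differ only if
$y\in F_0$, and then $\omega(y)\le b$. By \eqref{jensen}, the numbers $f(x^i)-f(y^i)$ are
all at least $-N\sigma\omega(x)$. The largest exceeds the smallest by at least
$\omega(x)-\omega(y)\ge\omega(x)/2$. Therefore
\[
 U(x)-U(y)\ge\bigl(\tfrac12-N^2\sigma\bigr)\omega(x)\ge b/2.
\]
After a change of variables to $y$, this case contributes at most $2e^{-b/2}\mu(F)$.

Together with \eqref{F1} and \eqref{F0}, these bounds give
\[
 \mu(F)\le N^cb^2\,\Phi+N^cb\,e^{-b/(4N)}\mu(F).
\]
If $b$ is a sufficiently large fixed power of $N$, the last coefficient is at most $1/2$.
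This proves \eqref{conductance}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-smooth}]
Use the off-diagonal entries as coordinates on the affine space
$\{P:\one^\top P=\one^\top\}$, which has dimension $m$. In these coordinates,
$s\mapsto P(s)$ vanishes at $0$ and its differential there is the identity. For
$\max_l|s_l|\le N^{-2}$, its second partial derivatives have entries bounded by an
absolute constant. Indeed, in the $\ell^1$ operator norm, each $L_l$ has norm $2$ and each
factor has norm at most $1+2N^{-2}$.

By the inverse function theorem, $P$ is therefore a diffeomorphism on a cube
$[-N^{-c},N^{-c}]^m$. The first two derivatives of its inverse are bounded by a fixed
power of $N$. We choose $c_1$ so that $[0,\sigma]^m$ lies in the interior of this cube.

Let $x'$ be close to $x$. By \eqref{lift}, $x'=x(I+w)$ with $\one^\top w=0$ and
$|w|=|x'-x|_x$. If $|w|$ is below a threshold depending only on $N$ and $\sigma$, the
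relation $(I+w)P(s)=P(\Psi(s))$ defines a diffeomorphism $\Psi$ on a neighborhood of
$[0,\sigma]^m$. It satisfies
\[
 |\Psi(s)-s|+|\det D\Psi(s)-1|\le N^c|w|.
\]
The first bound shows that $\Psi(s)$ leaves $[0,\sigma]^m$ with probability at most
$2mN^c|w|/\sigma$. The second shows that the density of $\Psi(s)$ is at most
$(1+2N^c|w|)\sigma^{-m}$. So the laws of $s$ and $\Psi(s)$ are within $N^c|w|/\sigma$ in
total variation, for a larger $c$. Since $q(x')=\P(xP(\Psi(s))\in F)$, we obtain
$|q(x')-q(x)|\le N^c|x'-x|_x/\sigma$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AD} G. Acosta and R. G. Dur\'an. An optimal Poincar\'e inequality in $L^1$ for
convex domains. \emph{Proc. Amer. Math. Soc.} 132 (2004).

\bibitem{BS} H. P. Boas and E. J. Straube. Integral inequalities of Hardy and Poincar\'e
type. \emph{Proc. Amer. Math. Soc.} 103 (1988).

\bibitem{BEL} S. Bubeck, R. Eldan and J. Lehec. Sampling from a log-concave distribution
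with projected Langevin Monte Carlo. \emph{Discrete Comput. Geom.} 59 (2018).

\bibitem{BCL} P. B\"urgisser, F. Cucker and M. Lotz. The probability that a slightly
perturbed numerical analysis problem is difficult. \emph{Math. Comp.} 77 (2008).

\bibitem{CV} J. A. Carrillo and U. Vaes. Wasserstein stability estimates for
covariance-preconditioned Fokker--Planck equations. \emph{Nonlinearity} 34 (2021).

\bibitem{Cepa} E. C\'epa. Probl\`eme de Skorohod multivoque. \emph{Ann. Probab.} 26 (1998).

\bibitem{emcee} D. Foreman-Mackey, D. W. Hogg, D. Lang and J. Goodman. emcee: the MCMC
hammer. \emph{Publ. Astron. Soc. Pac.} 125 (2013).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric
Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{GHLS} A. Garbuno-Inigo, F. Hoffmann, W. Li and A. M. Stuart. Interacting Langevin
diffusions: gradient structure and ensemble Kalman sampler. \emph{SIAM J. Appl. Dyn.
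Syst.} 19 (2020).

\bibitem{GNR} A. Garbuno-Inigo, N. N\"usken and S. Reich. Affine invariant interacting
Langevin dynamics for Bayesian inference. \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020).

\bibitem{GW} J. Goodman and J. Weare. Ensemble samplers with affine invariance.
\emph{Commun. Appl. Math. Comput. Sci.} 5 (2010).

\bibitem{KS} N. B. Kovachki and A. M. Stuart. Ensemble Kalman inversion: a derivative-free
technique for machine learning tasks. \emph{Inverse Problems} 35 (2019).

\bibitem{KuS} A. Kulik and M. Scheutzow. Well-posedness, stability and sensitivities for
stochastic delay equations: a generalized coupling approach. \emph{Ann. Probab.} 48 (2020).

\bibitem{LS} G. F. Lawler and A. D. Sokal. Bounds on the $L^2$ spectrum for Markov chains
and Markov processes: a generalization of Cheeger's inequality. \emph{Trans. Amer. Math.
Soc.} 309 (1988).

\bibitem{Lehec} J. Lehec. The Langevin Monte Carlo algorithm in the non-smooth log-concave
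case. \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{Lemaire} V. Lemaire. An adaptive scheme for the approximation of dissipative
systems. \emph{Stochastic Process. Appl.} 117 (2007).

\bibitem{LV} L. Lov\'asz and S. Vempala. Fast algorithms for logconcave functions:
sampling, rounding, integration and optimization. \emph{Proc. 47th IEEE FOCS}, 2006.

\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a
Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988).

\bibitem{NRS} V. Natarovskii, D. Rudolf and B. Sprungk. Quantitative spectral gap estimate
and Wasserstein contraction of simple slice sampling. \emph{Ann. Appl. Probab.} 31 (2021).

\bibitem{TC} H. Y. Tan and Y. Chen. Geometric ergodicity of affine invariant ensemble
Langevin and its discrete time variants. arXiv:2609.03326, 2026.

\end{thebibliography}

\end{document}
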